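\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\divi}{div}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Zero-dimensional schemes on elliptic singularities]{Families of zero-dimensional schemes on surfaces with elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

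\begin{abstract}
The Hilbert schemes of points of a surface with du Val singularities are irreducible, and Jelisiejew has asked whether every other normal singularity forces them to be reducible. We show that the answer is no. More precisely, if the singularities of a normal complex surface are rational or minimally elliptic, then all of its Hilbert schemes of points are irreducible exactly when each singularity is a hypersurface singularity. Thus irreducibility holds for the cone over a smooth plane cubic, for all hypersurface cusps, and for singularities that are not even log canonical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be an irreducible normal quasi-projective surface over $\CC$, and let $\Hilb^d(S)$ be the Hilbert scheme of its zero-dimensional subschemes of length $d$. By Fogarty's theorem \cite{fogarty}, the subschemes that avoid the singular points form a smooth irreducible open set of dimension $2d$. The members of its closure are said to be {\em smoothable on $S$}. So $\Hilb^d(S)$ is irreducible exactly when every subscheme of length $d$ can be moved away from the singular points.

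The strongest positive result known to us concerns du Val singularities, that is, rational double points.

\begin{theorem}[\cite{zheng}; see also \cite{CGGS}, \cite{CY}] \label{duval}
If $S$ has only du Val singularities, then $\Hilb^d(S)$ is irreducible for all $d$.
\end{theorem}

Beyond this case the known results point the other way. Mir\'o-Roig and Pons-Llopis \cite{MP} obtained reducibility for cones over curves of degree at least five. Graffeo and Lella \cite{GL} obtained it for surfaces in $\mathbb A^3$ with a point of multiplicity at least five. The Hilbert scheme of eight points on the cone over a twisted cubic is also reducible (cf.\ \cite{GL}, Section 5). Jelisiejew asked whether Theorem \ref{duval} is the whole truth, and the question is listed as open in the 2026 update of his survey.

\begin{question}[\cite{jelisiejew}, Problem XII] \label{question}
If $S$ has a singularity that is not du Val, must $\Hilb^d(S)$ be reducible for some $d$?
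\end{question}

We will see that the answer is negative. To say where the boundary lies, we need the following classes of singularities.

\begin{definition}
Let $\pi : Y \to X$ be a resolution of a normal surface singularity $(X,o)$, and put $p_g = \dim (R^1\pi_*\OO_Y)_o$. The singularity is {\em rational} if $p_g = 0$. It is {\em minimally elliptic} if it is Gorenstein and $p_g = 1$ (cf.\ \cite{laufer}). It is a {\em hypersurface singularity} if its embedding dimension is three. \qed
\end{definition}

The main result is as follows (cf.\ Corollary \ref{main corollary}).

\medskip

\noindent {\bf Theorem} {\em Assume that each singularity of $S$ is rational or minimally elliptic. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Hilb^d(S)$ is irreducible for all $d$;
\item[(ii)] $\Hilb^d(S)$ is irreducible for some $d \geq 8$;
\item[(iii)] every singularity of $S$ is a hypersurface singularity.
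\end{itemize}}

\medskip

The new part is that (iii) implies (i). It gives infinitely many singularities for which Question \ref{question} has a negative answer (Example \ref{examples}). That (ii) implies (iii) is a short deduction from classical examples.

Our construction resembles one in Migliore's work \cite{migliore} on reducible postulation Hilbert schemes. There, liaison addition and lifting are used to splice a small scheme into a well-behaved one. The Hilbert function comes out as prescribed, while a semicontinuous invariant changes, and this tells components apart. We use an analogous surgery to show that a family is {\em not} a component. On the cone over an elliptic curve, we remove from a module a copy of the coordinate ring of a ruling and splice it back in a different position. The result is a lifting with the same Hilbert function, along which the initial degree drops. This is done in Section 3. In Section 4 we use liaison to show that a smallest extra component would have to be a Grassmannian, and then the construction rules out these Grassmannians.

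Several ingredients come from elsewhere. Grassmannians of ideals go back to Iarrobino \cite{iarrobino}. The surgery is a form of the familiar Hecke modification of a vector bundle. Modules over elliptic singularities were studied through bundles on the exceptional curve by Kahn \cite{kahn}, and Zheng \cite{zheng} smooths ideals by deforming associated modules. The Koszul argument in Section 4 is the one used for $p_g$-ideals by Okuma, Watanabe and Yoshida \cite{OWY}.

\section{Preliminaries}

Since the problem is local at the singular points, we work analytically. Let $X$ be a small Stein representative of a normal surface singularity $(X,o)$, with local ring $(R,\mm)$. We write $\ell$ for length, $\Delta$ for a small disc with coordinate $t$, and $R\{t\}$ for the local ring of $X \times \Delta$ at $(o,0)$. A {\em deformation} of an ideal $I \subset R$ of finite colength is an ideal $\mathcal I \subset R\{t\}$ with image $I$ in $R$, such that $t$ is a non-zero-divisor on $R\{t\}/\mathcal I$. Recall that near a subscheme with several points of support, the Hilbert scheme is the product of the Hilbert schemes of the local pieces.

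\begin{definition}
An $\mm$-primary ideal $I$ of colength $d$ is {\em trapped} if all subschemes in some neighborhood of $I$ in $\Hilb^d(X)$ have support $\{o\}$. \qed
\end{definition}

\begin{lemma} \label{move off}
If $R$ has no trapped ideal of colength $\leq d$, then the subschemes avoiding $o$ are dense in $\Hilb^d(X)$.
\end{lemma}

\begin{proof}
In a given non-empty open set, choose a subscheme whose length at $o$ is as small as possible. If this length were positive, we could lower it by deforming the piece at $o$, which is not trapped.
\end{proof}

We need two standard facts about families. The first says that liaison works in families (cf.\ \cite{PS}).

\begin{lemma} \label{link}
Assume that $R$ is Gorenstein. Let $\cc = (g_1,g_2)$ be $\mm$-primary, let $\cc \subset I \subset J$ be ideals, and put $I' = \cc : I$. Then $I = \cc : I'$ and $\ell(I'/(\cc:J)) = \ell(J/I)$. If $\mathcal I'$ is a deformation of $I'$ and $G_1,G_2 \in \mathcal I'$ lift $g_1,g_2$, then $(G_1,G_2) : \mathcal I'$ is a deformation of $I$.
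\end{lemma}

\begin{proof}
The first two assertions are duality in the Artinian Gorenstein ring $R/\cc$. The algebra $B = R\{t\}/(G_1,G_2)$ is finite, free and self-dual over $\CC\{t\}$. Under this duality the annihilator of $\mathcal I' B$ is the orthogonal complement of the direct summand $\mathcal I' B$. Hence it is a direct summand, and its formation commutes with setting $t=0$.
\end{proof}

Given a proper map $\pi$ to a germ and a coherent sheaf $\mathcal F$ on the source, we write $H^i(\mathcal F)$ for the stalk of $R^i\pi_*\mathcal F$ at the marked point.

\begin{lemma} \label{base change}
Let $\mathcal Y \to \mathcal X$ be a proper map over $\Delta$, with the marked point of $\mathcal X$ lying over $0$. Let $\mathcal F$ be a coherent sheaf on $\mathcal Y$, flat over $\Delta$, with central fiber $\mathcal F_0$. Then $H^0(\mathcal F)$ has no $t$-torsion, and $H^0(\mathcal F)/tH^0(\mathcal F) \to H^0(\mathcal F_0)$ is injective. It is bijective if $H^1(\mathcal F_0) = 0$.
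\end{lemma}

\begin{proof}
Use the long exact sequence for multiplication by $t$. If $H^1(\mathcal F_0)=0$, then $H^1(\mathcal F) = 0$ by Nakayama's lemma.
\end{proof}

Finally, we quote the structure theorem of Laufer and Reid.

\begin{theorem}[\cite{laufer}; \cite{KM}, Section 4.4] \label{LR}
Let $(X,o)$ be minimally elliptic, with minimal resolution $Y$ and fundamental cycle $Z$. Put $e = -Z^2$.
\begin{itemize}
\item[(a)] We have $K_Y = -Z$, $H^1(\OO_Y(-Z)) = 0$ and $\mm\OO_Y \subset \OO_Y(-Z)$.
\item[(b)] The embedding dimension is $\max\{3,e\}$. If $e \geq 3$, then $\ell(\mm^i/\mm^{i+1}) = ie$ for $i \geq 1$.
\item[(c)] For $e = 3,2,1$, give $x,y,z$ the weights $(1,1,1)$, $(1,1,2)$, $(1,2,3)$ respectively, and let $w$ be the sum of the weights. In suitable coordinates $X$ has an equation $F$ of weighted order $w$, which involves $z^2$ if $e \leq 2$ and also $y^3$ if $e=1$. The weighted blow-up $\bar Y$ of $X$ has only du Val singularities, and $Y$ is its minimal resolution.
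\end{itemize}
\end{theorem}

\section{Basic Construction}

In this section we work on a cone. We allow an arbitrary line bundle $L$, and hence modules in place of ideals, because this freedom will let us reach singularities that are not cones.

\begin{notation} \label{cone notation}
Let $\Gamma$ be a smooth projective curve of genus one, let $\OO_\Gamma(1)$ be a line bundle of degree $e \geq 1$, and let $L$ be a line bundle of degree $N$. Put
\[
A = \bigoplus_{j \geq 0} H^0(\OO_\Gamma(j)) \quad \hbox{and} \quad M = \bigoplus_{j \geq -1} H^0(L(j)).
\]
Fix an integer $q \geq 1$. Our standing assumptions are
\begin{equation} \label{key assn}
e \leq 3 \quad \hbox{and} \quad N \geq 2q+2.
\end{equation}
A subspace $V \subset M_0 = H^0(L)$ of codimension $q$ gives a submodule $I_V = V \oplus M_{\geq 1}$. These submodules form a Grassmannian $\mathbb G$ of dimension $q(N-q)$ in the scheme $\Quot(M)$ of all submodules of $M$ of finite colength, graded or not. \qed
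\end{notation}

\begin{proposition} \label{cone prop}
At every point of $\mathbb G$, the dimension of $\Quot(M)$ is greater than $q(N-q)$.
\end{proposition}

The proof occupies the rest of this section. Since $N - q \geq 2$, a general $V$ has no base points. For each such $V$ we will construct a curve in $\Quot(M)$ that passes through $I_V$ and is not contained in $\mathbb G$.

By Serre duality, $H^1(L^{-1}) = H^0(L)^*$. So a basis of the annihilator of $V$ defines an extension
\[
0 \to \OO_\Gamma^{q} \to \mathcal E \to L \to 0
\]
whose connecting map $H^0(L) \to H^1(\OO_\Gamma)^q$ is surjective with kernel $V$. Let $s_1,\dots,s_q$ be a basis of the sections of $\OO_\Gamma^q$. Together with liftings of the elements of $V$, they generate $\mathcal E$. Put $E = \bigoplus_{j \geq 0} H^0(\mathcal E(j))$. Since $H^1(\OO_\Gamma(j)) = 0$ for $j>0$, there is an exact sequence
\begin{equation} \label{bourbaki}
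0 \to A^q \to E \to I_V \to 0.
\end{equation}
We identify $\det \mathcal E$ with $L$, so that the last map is $m \mapsto s_1 \wedge \dots \wedge s_q \wedge m$.

\medskip

\noindent {\bf Claim 1:} {\em There are a point $p \in \Gamma$ with $\OO_\Gamma(p) \not\cong \OO_\Gamma(1)$ and a non-zero section $u$ of $\mathcal E(-1) \otimes \OO_\Gamma(p)$.}

The degree of this bundle is $N - (e-1)(q+1)$, which is non-negative by (\ref{key assn}). If the bundle has a direct summand of positive degree, Riemann--Roch gives a section for every $p$. Otherwise $e=3$ and all of its indecomposable summands have degree zero. By Atiyah (\cite{atiyah}, Theorem 5), such a summand acquires a section after a twist by a suitable line bundle of degree zero. Every such twist is obtained by changing $p$. This proves Claim 1.

\medskip

We view $u$ as a rational section of $\mathcal E(-1)$ with at most a simple pole at $p$, and we give it degree $-1$. The line bundle $\OO_\Gamma(-1) \otimes \OO_\Gamma(p)$ has no sections, so
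\begin{equation} \label{u nonzero}
s_1 \wedge \dots \wedge s_q \wedge u \neq 0.
\end{equation}
Let $\pp \subset A$ be the ideal of the ruling over $p$. There is an $x \in A_1$ that does not vanish at $p$, and $A/\pp = \CC[x]$. The fiber of $\mathcal E$ at $p$ has dimension $q+1 \geq 2$, so it carries a non-zero linear form $v$ that kills the polar part of $u$. Evaluating at $p$ and applying $v$ gives a homomorphism $E \to A/\pp$ of degree zero, which we also call $v$. Let $E'$ be its kernel, and choose $s \in E_0$ with $v(s)=1$. Then
\[
E = E' + As, \qquad E/E' \cong A/\pp, \qquad \pp u \subset E',
\]
where the last inclusion comes from the choice of $v$.

Now we attach the ruling to $E'$ in a new way. Let $t$ be a variable of degree one, and put
\[
\widetilde E = E'[t] + A[t]\,(s+tu) \ \subset \ \Big( \bigoplus_j H^0(\mathcal E(j) \otimes \OO_\Gamma(p)) \Big)[t].
\]

\medskip

\noindent {\bf Claim 2:} {\em Setting $t=0$ gives an isomorphism $\widetilde E/t\widetilde E \cong E$.}

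We know that $\pp[t](s+tu) \subset E'[t]$. Conversely, suppose that $a(s+tu) \in E'[t]$, and let $a_it^i$ be the lowest term of $a \in A[t]$. Then $a_i s \in E'$, so $a_i \in \pp$. Subtracting this term and repeating, we get $a \in \pp[t]$. Hence there is an exact sequence
\[
0 \to E'[t] \to \widetilde E \to (A/\pp)[t] \to 0.
\]
It remains exact modulo $t$, and it then maps to $0 \to E' \to E \to A/\pp \to 0$ by the identity on the outer terms. This proves Claim 2.

\medskip

For $m \in E_0$ the element
\[
\widetilde m = m + t\,v(m)u = (m - v(m)s) + v(m)(s+tu)
\]
lies in $\widetilde E$. For $n \in \widetilde E$ we define
\[
\varphi(n) = \widetilde s_1 \wedge \dots \wedge \widetilde s_q \wedge n.
\]

\medskip

\noindent {\bf Claim 3:} {\em The image $\mathcal I$ of $\varphi$ lies in $M[t]$. The quotient $M[t]/\mathcal I$ is free of finite rank over $\CC[t]$, with fiber $M/I_V$ at $t=0$.}

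A wedge product of $q+1$ elements of $\widetilde E$ is an $A[t]$-linear combination of products in which at most one factor is $s+tu$ and the others lie in $E'$. So for the first assertion we only have to consider $u \wedge m_1 \wedge \dots \wedge m_q$ with $m_i \in E'$ homogeneous. This has degree at least $-1$, and at most a simple pole at $p$. The polar part of $u$ and the values of the $m_i$ are $q+1$ vectors in the $q$-dimensional kernel of $v$, so in fact there is no pole. Thus $\mathcal I \subset M[t]$.

Modulo $t$, the map $\varphi$ is the surjection in (\ref{bourbaki}). Suppose that $\varphi(n) \in tM[t]$. By Claim 2 and (\ref{bourbaki}) we can write $n = \sum a_i \widetilde s_i + tn'$ with $n' \in \widetilde E$, and then $\varphi(n) = t\varphi(n')$. So $t$ is a non-zero-divisor on the graded module $M[t]/\mathcal I$, whose reduction $M/I_V$ has finite length. This proves Claim 3.

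\medskip

\noindent {\bf Claim 4:} {\em For some $m \in E_0$ we have $\varphi(\widetilde m) = f_0 + tf_{-1}$ with $f_0 \in M_0$ and $0 \neq f_{-1} \in M_{-1}$.}

Since $u \wedge u = 0$, the element $\varphi(\widetilde m)$ always has this shape, and the issue is whether $f_{-1} \neq 0$. If $v(s_i) = 0$ for all $i$, we take $m = s$ and use (\ref{u nonzero}).

Otherwise we may change the basis so that $v(s_1) = 1$ and $v(s_i) = 0$ for $i \geq 2$. Then $E'_0$ maps onto $V$, and for $m \in E'_0$ we have $f_{-1} = u \wedge s_2 \wedge \dots \wedge s_q \wedge m$. Let $\mathcal F$ be the quotient of $\mathcal E$ by $s_2,\dots,s_q$. The extension
\[
0 \to \OO_\Gamma \to \mathcal F \to L \to 0
\]
does not split, because its connecting map is non-zero. By (\ref{u nonzero}), $u$ determines a line subbundle $\mathcal N \subset \mathcal F$. If $f_{-1}$ were zero for all $m \in E'_0$, then all of these $m$ would give sections of $\mathcal N$. As $V$ has no base points, $\mathcal N \to L$ would be surjective, hence an isomorphism, and the extension would split. This proves Claim 4.

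\medskip

By Claim 3, $\mathcal I$ defines a map $\mathbb A^1 \to \Quot(M)$ sending $0$ to $I_V$. By Claim 4, its other members are not contained in $M_{\geq 0}$, so they are not in $\mathbb G$. This holds for general $V$, and therefore $\mathbb G$ is not an irreducible component of $\Quot(M)$. Being closed and irreducible, it lies in a component of larger dimension. The proof of Proposition \ref{cone prop} is complete. \qed

\section{Main results}

We first carry the result of the last section from cones to all minimally elliptic hypersurface singularities. After that we describe the trapped ideals, and we will find that the two conclusions are incompatible.

\begin{notation} \label{grass notation}
Let $(X,o)$, $Y$ and $Z$ be as in Theorem \ref{LR}. Call an effective exceptional divisor $D$ on $Y$ {\em acyclic} if
\[
H^1(\OO_Y(-D)) = H^1(\OO_Y(-D-Z)) = 0.
\]
For such a divisor, put
\[
J_D = H^0(\OO_Y(-D)), \qquad J_D^- = H^0(\OO_Y(-D-Z)), \qquad N_D = \ell(J_D/J_D^-).
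\]
Since $\mm J_D \subset J_D^-$, the ideals $I$ with $J_D^- \subset I \subset J_D$ and $\ell(J_D/I) = q$ form a Grassmannian $\mathbb G(D,q)$ of dimension $q(N_D-q)$. It lies in $\Hilb^d(X)$, where $d = \ell(R/J_D)+q$. \qed
\end{notation}

\begin{proposition} \label{not component}
Let $(X,o)$ be a minimally elliptic hypersurface singularity. If $D$ is acyclic, $q \geq 1$ and $N_D \geq 2q+2$, then at every point of $\mathbb G(D,q)$ the dimension of $\Hilb^d(X)$ is greater than $\dim \mathbb G(D,q)$.
\end{proposition}

\begin{proof}
We have $e \leq 3$ by Theorem \ref{LR}(b). Take $F$ and the weights as in Theorem \ref{LR}(c), let $F_w$ be the leading form of $F$, and let $G$ be a general weighted homogeneous form of degree $w$. Let $\mathcal X \to \Delta$ be the family $F + tG = 0$, and perform the weighted blow-up along $\{o\} \times \Delta$. The exceptional curve over $t$ is given by $F_w + tG = 0$ in the weighted projective plane. It misses the singular points of that plane, thanks to the terms $z^2$ and $y^3$. So we obtain a flat family with central fiber $\bar Y$, in which the exceptional curves form a relative Cartier divisor. For small $t \neq 0$ the exceptional curve $\Gamma_t$ is smooth of genus one, the surface is smooth along it, and $\Gamma_t^2 = -e$.

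After a finite base change of $\Delta$, the du Val points can be resolved simultaneously (\cite{KM}, Section 4.3). We get a proper map $\pi : \mathcal Y \to \mathcal X$, where $\mathcal Y$ is smooth over $\Delta$ with central fiber $Y$. Let $\mathcal Z$ be the pull-back of the exceptional divisor. By adjunction $K_{\bar Y} = -\Gamma_0$, and $Y \to \bar Y$ is crepant, so the central fiber of $\mathcal Z$ is $Z$.

The line bundle $\OO_Y(-D)$ extends to a line bundle $\mathcal L$ on $\mathcal Y$, after shrinking $\mathcal X$. Indeed, both $Y$ and $\mathcal Y$ retract onto the exceptional curve of $Y$, and $H^2$ of any coherent sheaf vanishes because the fibers of $\pi$ have dimension at most one. In particular $H^1(\OO_{\mathcal Y}) \to H^1(\OO_Y)$ is surjective, and the exponential sequence shows that restriction of line bundles is surjective. Put
\[
\mathcal M^j = \pi_* \mathcal L(-j\mathcal Z) \qquad (j = -1,0,1).
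\]
By Lemma \ref{base change}, the central fibers of $\mathcal M^0$ and $\mathcal M^1$ are $J_D$ and $J_D^-$. The central fiber $J^+$ of $\mathcal M^{-1}$ injects into $H^0(\OO_Y(Z-D))$, which lies in $R$ by normality. Thus $J^+$ is an ideal containing $J_D$. The inclusions $\mathcal M^1 \subset \mathcal M^0 \subset \mathcal M^{-1}$ stay injective modulo $t$, so their quotients are finite and flat over $\Delta$. Moreover $\mathcal M^0/\mathcal M^1$ has rank $N_D$ and is killed by $x,y,z$.

Let $\mathcal Q \to \Delta$ be the relative Quot space of finite length quotients of $\mathcal M^{-1}$. (A presentation of $\mathcal M^{-1}$ realizes it as a locally closed analytic subspace of the product of $\Delta$ with the Quot scheme of a free sheaf on $\CC^3$.) It contains the Grassmann bundle $\mathcal G$ of subspaces of codimension $q$ in the fibers of $\mathcal M^0/\mathcal M^1$.

Now fix a general $t \neq 0$, and let $\OO_{\Gamma_t}(1)$ be the conormal bundle of $\Gamma_t$ in the surface $\mathcal Y_t$. A neighborhood of a smooth elliptic curve of negative self-intersection is isomorphic to a neighborhood of the zero section of its normal bundle \cite{grauert}. On this germ $H^1(\OO(-\Gamma_t)) = 0$, so a line bundle is determined by its restriction to $\Gamma_t$. Hence $\mathcal L_t$ is the pull-back of $L = \mathcal L|_{\Gamma_t}$. It follows that near $o$ the surface $\mathcal X_t$ is the cone of Notation \ref{cone notation}, and the fiber of $\mathcal M^j$ is the sheaf given by $M_{\geq j}$. In particular $\deg L = h^0(L) = N_D$, and (\ref{key assn}) holds. By Proposition \ref{cone prop}, $\mathcal Q_t$ has dimension greater than $q(N_D-q)$ at every point of $\mathcal G_t$.

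By upper semicontinuity of fiber dimension, the same holds for $\mathcal Q_0$ at every point of $\mathcal G_0 = \mathbb G(D,q)$. But $\mathcal Q_0$ parameterizes ideals contained in $J^+$, so near $\mathcal G_0$ it maps injectively to $\Hilb^d(X)$.
\end{proof}

\begin{proposition} \label{trapped structure}
Let $(X,o)$ be Gorenstein with $p_g \leq 1$. Suppose that $R$ has trapped ideals, and let $I$ be one of smallest colength. Then $p_g = 1$, and $I \in \mathbb G(D,q)$ for an acyclic divisor $D$ and an integer $q \geq 1$ with $N_D \geq 2q+2$.
\end{proposition}

\begin{proof}
Let $Y$ be the minimal resolution. Let $\rho : Y' \to Y$ be a sequence of blow-ups of points over $o$ such that $I\OO_{Y'} = \OO_{Y'}(-D')$ is invertible. Then $J = H^0(\OO_{Y'}(-D'))$ is the integral closure of $I$. Let $g_1,g_2$ be general linear combinations of a set of generators of $I$. By Bertini's theorem, $\divi(g_1) = D' + C$, where $C$ is a disjoint union of discs meeting the reduced exceptional curve transversally at smooth points, and $g_2$ generates $\OO_{Y'}(-D')$ along $C$. So $g_1$ and $g_2$ generate $\OO_{Y'}(-D')$. Put $\cc = (g_1,g_2)$ and $I' = \cc : I$.

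\medskip

\noindent {\bf Claim 1:} {\em $I \neq J$.}

Suppose that $I = J$, and choose a socle element $\sigma \in (I : \mm) \setminus I$. Since $\sigma$ is not integral over $I$, there is a non-constant arc $\gamma : \Delta \to X$ through $o$ along which $\sigma$ has smaller order than every element of $I$. For small $t \neq 0$, the union of the point $\gamma(t)$ and the scheme defined by $I + \CC\sigma$ has length $\ell(R/I)$. For each $f \in I$, its ideal contains
\[
f - \frac{f(\gamma(t))}{\sigma(\gamma(t))}\,\sigma,
\]
which tends to $f$. So the limit of these schemes is defined by $I$, and $I$ is not trapped. This proves Claim 1.

\medskip

\noindent {\bf Claim 2:} {\em $I' \subset J$, and hence $\cc : J \subset I$.}

Let $0 \neq a \in I'$. By Lemma \ref{link}, $(g_1, g_2+ta) : I'R\{t\}$ is a deformation of $I$, and away from $o$ it agrees with $(g_1,g_2+ta)$. If $a/g_2$ had a pole on a branch of $C$, then for small $t \neq 0$ the function $g_2 + ta$ would vanish at a point of that branch whose image is close to $o$ but different from $o$. As $I$ is trapped, we conclude that $a/g_2$ is holomorphic on $C$.

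It remains to deduce that $a \in J$. This is a case of the specialization theorem for integral closures (cf.\ \cite{HU}), but the argument is short. Write
\[
\divi(a/g_1) = A^+ - A^- + B - C,
\]
where $B$ is the strict transform of the divisor of $a$, and $A^+, A^-$ are effective exceptional divisors with no common component. At a point of $C \cap A^-$, the function $a/g_2$ has a pole along $A^-$ but is holomorphic on $C$, so $B$ passes through that point. By transversality $B \cdot A^- \geq C \cdot A^-$. Therefore
\[
0 = \divi(a/g_1) \cdot A^- \geq -(A^-)^2.
\]
Negative definiteness gives $A^- = 0$, that is, $a \in J$. Finally $I = \cc : I' \supset \cc : J$. This proves Claim 2.

\medskip

\noindent {\bf Claim 3:} {\em We have $p_g = 1$ and
\[
H^1(\OO_{Y'}(-D')) = H^1(\OO_{Y'}(-D'-\rho^*Z)) = 0.
\]
The ideal $J^- = H^0(\OO_{Y'}(-D'-\rho^*Z))$ satisfies $\mm J \subset J^- \subset \cc : J \subset I$.}

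Consider the Koszul sequence of $g_1,g_2$:
\begin{equation} \label{koszul}
0 \to \OO_{Y'} \to \OO_{Y'}(-D')^2 \to \OO_{Y'}(-2D') \to 0.
\end{equation}
If $H^1(\OO_{Y'}) \to H^1(\OO_{Y'}(-D'))^2$ were injective, we would have $J^2 \subset H^0(\OO_{Y'}(-2D')) = \cc J$. Then $J \subset \cc : J \subset I$, contrary to Claim 1. So $p_g = 1$ and this map is zero. On the other hand, $g_1 : \OO_{Y'} \to \OO_{Y'}(-D')$ is surjective on $H^1$, because its cokernel is supported on $C$, which is finite over $X$. Hence $H^1(\OO_{Y'}(-D')) = 0$.

By Theorem \ref{LR}(a) we have $H^1(\OO_{Y'}(-\rho^*Z)) = 0$, and multiplication by $g_1$ gives the second vanishing in the same way. Twisting (\ref{koszul}) by $-\rho^*Z$, we get
\[
J \cdot J^- \subset H^0(\OO_{Y'}(-2D'-\rho^*Z)) = \cc J^- \subset \cc.
\]
Thus $J^- \subset \cc : J$. The inclusion $\mm J \subset J^-$ also comes from Theorem \ref{LR}(a). This proves Claim 3.

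\medskip

\noindent {\bf Claim 4:} {\em $\rho_*\OO_{Y'}(-D') = \OO_Y(-D)$ for an acyclic divisor $D$. In particular $J = J_D$ and $J^- = J_D^-$.}

This sheaf of ideals has the form $\mathcal I_W(-D)$, where $D$ is an effective exceptional divisor and $W$ is a finite scheme supported on the exceptional curve. By Claim 3, the projection formula and the Leray sequence,
\[
H^1(\mathcal I_W(-D)) = H^1(\mathcal I_W(-D-Z)) = 0.
\]
So it is enough to show that $W$ is empty. If it is not, translate it in local coordinates to get a flat family $\mathcal W \subset Y \times \Delta$ whose members for $t \neq 0$ miss the exceptional curve. By Lemma \ref{base change}, the ideals
\[
\mathcal J = H^0(\mathcal I_{\mathcal W}(-D)) \quad \hbox{and} \quad \mathcal J^- = H^0(\mathcal I_{\mathcal W}(-D-Z))
\]
of $R\{t\}$ are deformations of $J$ and $J^-$. The quotient $\mathcal J/\mathcal J^-$ is free over $\CC\{t\}$ and is killed by $\mm$. Lift $I/J^-$ to a direct summand of it. The preimage of this summand in $\mathcal J$ is an ideal, and it is a deformation of $I$. For $t \neq 0$ it vanishes on the image of $\mathcal W_t$, which does not contain $o$. This is impossible for a trapped ideal, and Claim 4 is proved.

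\medskip

We now know that $I \in \mathbb G(D,q)$ with $q = \ell(J/I) \geq 1$. Only the last step uses the minimality of the colength.

\medskip

\noindent {\bf Claim 5:} {\em $N_D \geq 2q+2$.}

Suppose that $\ell(R/I') < \ell(R/I)$. By Lemma \ref{move off} and curve selection, $I'$ has a deformation $\mathcal I'$ whose members for $t \neq 0$ avoid $o$. So some $h \in \mathcal I'$ does not vanish identically on $\{o\} \times \Delta$. Lift $g_1,g_2$ to $G_1,G_2 \in \mathcal I'$. Adding $th$ to $G_1$ if necessary, we may assume that $G_1$ does not vanish identically on $\{o\} \times \Delta$. Then $(G_1,G_2) : \mathcal I'$ is a deformation of $I$ whose general member avoids $o$, a contradiction. Hence $\ell(R/I') \geq \ell(R/I)$, which by Claim 2 means that $\ell(J/I') \geq q$. Lemma \ref{link} gives $\ell(I'/(\cc:J)) = q$, so
\[
\ell(J/(\cc:J)) \geq 2q.
\]

Next, $g_1$ and $g_2$ are linearly independent modulo $J^-$. Otherwise, as sections of $\OO_{Y'}(-D')$, a non-trivial combination of them would vanish on the whole exceptional curve. Then a single element would generate $\OO_{Y'}(-D')$, although $(D')^2 < 0$. Since $\cc + J^- \subset \cc : J$, we obtain $\ell(J/(\cc:J)) \leq N_D - 2$. This proves Claim 5 and the proposition.
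\end{proof}

\begin{theorem} \label{first main result}
Let $(X,o)$ be a du Val singularity or a minimally elliptic hypersurface singularity. Then $R$ has no trapped ideals. Consequently every zero-dimensional subscheme of $X$ is a limit of reduced subschemes of $X \setminus \{o\}$.
\end{theorem}

\begin{proof}
Suppose that trapped ideals exist, and let $d$ be their smallest colength. By definition, the trapped ideals of colength $d$ form an open set $U \subset \Hilb^d(X)$. By Proposition \ref{trapped structure} the singularity is minimally elliptic, and $U$ is covered by Grassmannians $\mathbb G(D,q)$ with $D$ acyclic, $q \geq 1$ and $N_D \geq 2q+2$. There are only finitely many of these, because $\mm^d \subset J_D$ bounds $D$. Among those that meet $U$, choose one of largest dimension. Then $\dim U \leq \dim \mathbb G(D,q)$, which contradicts Proposition \ref{not component} at any point of $U \cap \mathbb G(D,q)$. The last assertion follows from Lemma \ref{move off} and Fogarty's theorem.
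\end{proof}

\begin{corollary} \label{main corollary}
Let $S$ be an irreducible normal quasi-projective complex surface whose singularities are rational or minimally elliptic. If all of them are hypersurface singularities, then $\Hilb^d(S)$ is irreducible of dimension $2d$ for all $d$. Otherwise $\Hilb^d(S)$ is reducible for all $d \geq 8$.
\end{corollary}

\begin{proof}
A rational hypersurface singularity is du Val. So in the first case Theorem \ref{first main result} applies at every singular point, and Fogarty's irreducible open set is dense.

Now let $o$ be a point of embedding dimension $n \geq 4$. It suffices to find a subscheme of length at most $8$, supported at $o$, that is not smoothable on $S$, since we can then add general points.

If $n \geq 5$, the ideals of colength three between $\mm^2$ and $\mm$ form a family of dimension $2(n-2) \geq 6$. This cannot be a proper closed subset of an irreducible variety of dimension six, so its general member is not smoothable on $S$.

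Let $n=4$. Then $R/\mm^3$ is the quotient of $\CC[x_1,\dots,x_4]$ by all cubics and a space $B$ of quadrics. A seven-dimensional space of quadrics, together with all cubics, defines a scheme of length eight. Let $\Omega$ be the set of those spaces for which this scheme is not smoothable in $\mathbb A^4$. It is open and stable under $GL_4$, and by \cite{IE} and \cite{CEVV}, Section 5, it contains
\[
\langle x_1^2,\ x_1x_2,\ x_2^2,\ x_3^2,\ x_3x_4,\ x_4^2,\ x_1x_4+x_2x_3 \rangle.
\]
We want $B$ to lie in a member of $\Omega$. This condition on $B$ is again open and stable under $GL_4$, so we may check it for the generic initial space of $B$ in the reverse lexicographic order. If $o$ is minimally elliptic, then $\dim B = 2$ by Theorem \ref{LR}(b), and the only Borel-fixed pencil is $\langle x_1^2, x_1x_2 \rangle$. If $o$ is rational, then it has multiplicity three \cite{artin}, and its tangent cone is Cohen-Macaulay with $h$-vector $(1,2)$ \cite{sally}. The generic initial space is then $\langle x_1^2, x_1x_2, x_2^2 \rangle$. Both spaces lie in the one displayed above.
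\end{proof}

Theorem \ref{first main result} also gives a test for smoothability in three-space that involves only one element of the ideal.

\begin{corollary}
Let $I \subset \CC[x,y,z]$ be primary to $(x,y,z)$. If some element of $I$ defines a minimally elliptic singularity at the origin, then $I$ is smoothable in $\mathbb A^3$. In particular, this holds if the form of lowest degree of some element of $I$ is a smooth cubic.
\end{corollary}

\begin{proof}
Smooth $I$ on the surface defined by that element. In the last case, one blow-up resolves the surface at the origin, and the exceptional curve is the cubic. This is a simple elliptic singularity, so it is minimally elliptic.
\end{proof}

\begin{example} \label{examples}
The following equations define minimally elliptic singularities at the origin (cf.\ \cite{laufer}):
\[
\begin{array}{ll}
x^3+y^3+z^3, \quad x^4+y^4+z^2, \quad x^6+y^3+z^2 & \hbox{(simple elliptic);} \\[3pt]
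xyz + x^a+y^b+z^c \ \hbox{ with } \ \frac1a+\frac1b+\frac1c<1 & \hbox{(cusps);} \\[3pt]
x^7+y^3+z^2 & \hbox{(not log canonical).}
\end{array}
\]
None of them is du Val. By Corollary \ref{main corollary}, a surface with only such singular points has irreducible Hilbert schemes of points in every length. So each of them answers Question \ref{question} in the negative. \qed
\end{example}

\begin{example} \label{sharp}
The hypothesis $e \leq 3$ enters Section 3 only through Claim 1, and there it cannot be relaxed. Let $A$ be the coordinate ring of an elliptic quartic curve in $\mathbb P^3$, and take $L = \OO_\Gamma(2)$ and $q=3$. Then $N = 8 = 2q+2$, so the numerical conclusion of Proposition \ref{trapped structure} holds, but the bundle in Claim 1 has degree $-4$. The algebras $A/I_V$ have Hilbert function $(1,4,3)$, and for general $V$ they are the non-smoothable schemes found in the proof of Corollary \ref{main corollary}.

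Our results do not classify all normal singularities. Among hypersurfaces, in view of \cite{GL}, the ones that remain have multiplicity at most four and $p_g \geq 2$. Claims 1 and 2 of Proposition \ref{trapped structure} hold for every normal Gorenstein singularity, so a trapped ideal is still squeezed between $\cc : J$ and $J$. But when $p_g \geq 2$ the maximal ideal need not kill $J/(\cc : J)$. The ideals in between then need not form a Grassmannian, and we do not know whether they can always be moved. \qed
\end{example}

\end{document}
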